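\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\oO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sR}{\mathsf{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\DT}{DT}
\DeclareMathOperator{\PT}{PT}

\title{\bf DT/PT correspondence via adjoining one section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Toda proved that, on a Calabi-Yau 3-fold, the generating series of
Euler characteristics of Hilbert schemes of curves is the product of
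the corresponding series for points and for stable pairs. We give an
elementary proof, valid on every smooth projective 3-fold. Once higher
rank is allowed, the two sides satisfy the same recursion, which comes
from adjoining one section to a sheaf. The proof needs only Euler
characteristics of varieties and Serre duality.
\end{abstract}

\section{Introduction}
This paper gives a short proof of the Euler characteristic version of
the DT/PT correspondence, the main theorem of Toda~\cite{Toda}.
We compute the Euler characteristics of two constructible sets, each in
two ways, and conclude by induction. No stability conditions, stacks,
Hall algebras or virtual Poincar\'e polynomials enter the proof.

\subsection{Donaldson-Thomas theory}
Fix a smooth projective 3-fold $X$ over $\mathbb{C}$. Given
$\beta\in H_2(X,\mathbb{Z})$ and $n\in\mathbb{Z}$, write $I_n(X,\beta)$
for the Hilbert scheme of subschemes $Z\subset X$ with $\dim Z\le 1$,
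$[Z]=\beta$ and $\chi(\oO_Z)=n$. It is projective. It is empty for
$n\ll 0$, because adding $k$ free points to a member of
$I_{-k}(X,\beta)$ shows that $3k\le\dim I_0(X,\beta)$.
With $e(\ast)$ denoting the topological Euler characteristic, put
$$\widehat{\DT}(X)=\sum_{n,\beta}e(I_n(X,\beta))x^ny^{\beta},\qquad
\widehat{\DT}_0(X)=\sum_{n}e(I_n(X,0))x^n.$$

\subsection{Pandharipande-Thomas theory}
A \emph{stable pair} is a pure 1-dimensional sheaf $F$ with a section
$s\colon\oO_X\to F$ which generates $F$ away from finitely many points.
We allow $F=0$. Stable pairs with $[F]=\beta$ and $\chi(F)=n$ have a
fine projective moduli space $P_n(X,\beta)$, see~\cite{PT}. Put
$$\widehat{\PT}(X)=\sum_{n,\beta}e(P_n(X,\beta))x^ny^{\beta}.$$
If $X$ is Calabi-Yau, both moduli spaces carry virtual cycles of
dimension zero~\cite{Thomas},~\cite{PT}. Using their degrees in place
of $e(\ast)$ gives series $\DT(X)$, $\DT_0(X)$ and $\PT(X)$. The identity
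$\DT(X)/\DT_0(X)=\PT(X)$ was conjectured in~\cite[Conjecture~3.3]{PT}.

\subsection{Main theorem}
\begin{thm}\label{thm:main}
For every smooth projective 3-fold $X$, we have
$$\frac{\widehat{\DT}(X)}{\widehat{\DT}_0(X)}=\widehat{\PT}(X).$$
\end{thm}
The Calabi-Yau case is~\cite[Theorem~1.2]{Toda}, and the general case is
due to Stoppa and Thomas~\cite{ST}. Our contribution is the proof.
In the Appendix we show that the same argument gives the virtual
identity, once the known identities for Behrend functions are granted.

\subsection{Idea of the proof of Theorem~\ref{thm:main}}
Following~\cite{ST}, we fix a Cohen-Macaulay curve $C$ and compare
subsheaves of finite colength in $I_C$ with stable pairs containing
$\oO_C$. In order to argue by induction, we replace $\oO_X\to\oO_C$ by any
surjection $p\colon E\to F$ from a vector bundle onto the sheaf of a
stable pair.

Let $L$ be a sufficiently negative line bundle. A stable pair containing
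$F$ with colength $n$ has $n$ more independent sections
$w\in\Hom(L,\ast)$ than $F$ has. So on the PT side, applying
$x\frac{d}{dx}$ to the generating series amounts to choosing a new
section $w$ up to scale. This choice leads to a problem of the same kind,
for the surjection
$$(p,w)\colon E\oplus L\longrightarrow F+\im w,$$
with fewer points left to add. On the DT side we obtain the same
recursion by describing a subsheaf of a direct sum in terms of either
summand. Two series with the same recursion and the same constant term
are equal.

We now compare this with earlier proofs. Toda~\cite{Toda} constructs weak
stability conditions on a triangulated category and applies Joyce's
wall-crossing formula~\cite{Joyce}. Bridgeland~\cite{Br} uses identities
in the motivic Hall algebra together with Joyce's no-poles theorem. The
simplest earlier proof known to us, and the closest to ours, is the second
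proof of Stoppa and Thomas~\cite{ST}. It avoids the no-poles theorem, but
it works in the motivic Hall algebra of 0-dimensional sheaves, and it
recovers Euler characteristics as limits of virtual Poincar\'e
polynomials of Artin stacks. In all these proofs the machinery serves to
control the automorphisms of 0-dimensional sheaves. We count only
subsheaves, stable pairs and morphisms up to scale, so that issue does
not arise.

Several of our ingredients come from elsewhere.
\begin{itemize}
\item Auxiliary sections are used to break a wall-crossing into simple
steps by Mochizuki~\cite{Mo} and Nakajima-Yoshioka~\cite{NY}, who work
with full flags of sections and virtual localization on master spaces.
Kuhn, Liu and Thimm~\cite{KLT} prove the K-theoretic DT/PT vertex
correspondence in this way. Our recursion was suggested by a single step
of that method.
\item The cancellation of Ext groups by Serre duality in
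Lemma~\ref{lem:serre} is the usual mechanism of wall-crossing on 3-folds,
see~\cite[Section~3]{PT}.
\item Our higher rank statement, Theorem~\ref{thm:local}, is after
dualizing a special case of a theorem of Gholampour and
Kool~\cite[Theorem~1.1]{GK}, proved there with Hall algebras.
\item For the toric vertex, Jenne, Webb and Young~\cite{JWY} also show
that the two sides obey a common recursion. Theirs is a different one,
coming from dimer models.
\end{itemize}
No result of these works on the correspondence is used in the proof of
Theorem~\ref{thm:main}. To our knowledge, the recursion of
Theorem~\ref{thm:rec} and the resulting proof are new.

\subsection{Content of the paper}
Section~\ref{sec:quot} introduces the generating series and proves a
lemma on direct sums. Section~\ref{sec:main} states the recursion and
deduces Theorem~\ref{thm:main} from it. The recursion is proved in
Section~\ref{sec:rec}, and two routine lemmas are proved in
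Section~\ref{sec:tech}.

\subsection{Notation and convention}
Sheaves are coherent, points are closed points, and elements of a sheaf
are local sections. For a sheaf $M$ of dimension at most one, $\tau(M)$
is its maximal subsheaf of finite length, and $M$ is \emph{pure} if
$\tau(M)=0$. We write $\hom$ and $\ext^i$ for the dimensions of $\Hom$
and $\Ext^i$. The space of lines in a vector space $V$ is $\PP V$, so
$$e(V)=1,\qquad e(\PP V)=\dim V.$$
We set $D=x\frac{d}{dx}$.

\section{Quot schemes and stable pairs}\label{sec:quot}
\subsection{Constructible maps}
A \emph{stratification} is a finite partition into locally closed
subvarieties. A map $\pi\colon Y\to B$ of constructible sets is
\emph{constructible} if it is a morphism on each stratum of some
stratification of $Y$. For a constructible function $f$ on $Y$, put
$\int_Yf=\sum_c c\cdot e(f^{-1}(c))$. We use the standard Fubini theorem
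(cf.~\cite{Mac}): the function $b\mapsto\int_{\pi^{-1}(b)}f$ is
constructible, and
\begin{align}\label{fubini}
\int_Yf=\int_{b\in B}\int_{\pi^{-1}(b)}f.
\end{align}
In particular, constructible bijections preserve Euler characteristics.
Power series are integrated coefficient by coefficient.

The following form of generic flatness is proved in
Section~\ref{sec:tech}.
\begin{lem}\label{lem:family}
Consider finitely many flat families of sheaves on $X$ over a variety
$Y$, and finitely many morphisms between them. Over each stratum of a
suitable stratification of $Y$, the following hold.

(i) The fibrewise kernels, images and cokernels form flat families.

(ii) For two of the families, the spaces $\Hom(A_y,B_y)$ form a trivial
vector bundle, over which there is a tautological morphism.

(iii) For a family of sheaves $A_y$ of dimension at most one, the
subsheaves $\tau(A_y)\subset A_y$ form a flat family.
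\end{lem}
By (ii), the set of pairs $(y,[\phi])$ with
$[\phi]\in\PP\Hom(A_y,B_y)$ is a finite disjoint union of varieties.
After a further stratification, a representative $\phi$ of $[\phi]$ can be
chosen algebraically. All maps below are built from the operations in
Lemma~\ref{lem:family}. They are therefore constructible, by the
universal properties of Quot schemes and of $P_n(X,\beta)$.

\subsection{Subsheaves of a direct sum}
For a sheaf $A$, let $Q^n(A)$ be the Quot scheme of subsheaves
$A'\subset A$ such that $A/A'$ has finite length $n$. We set
$$\sQ(A)=\sum_{n\ge0}e(Q^n(A))x^n,\qquad
\sH=\sQ(\oO_X)=\widehat{\DT}_0(X).$$
Tensoring shows that $\sQ(L)=\sH$ for any line bundle $L$. For two
sheaves $A$ and $B$, we write
$$Q^n(A,B)=\coprod_{a+b=n}Q^a(A)\times Q^b(B).$$

We recall Goursat's description of the subsheaves of $A\oplus B$.
Subsheaves $A'\subset A$, $B'\subset B$ and a morphism
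$\phi\colon B'\to A/A'$ determine
\begin{align}\label{graph}
N_{\phi}=\{(u,v)\in A\oplus B' : u \bmod A'=\phi(v)\}.
\end{align}
Every subsheaf $N\subset A\oplus B$ arises from exactly one triple
$(A',B',\phi)$. Indeed, $A'$ is $N\cap A$, $B'$ is the image of $N$ in
$B$, and $\phi$ is the map $B'\cong N/A'\to A/A'$ induced by the first
projection. There is an exact sequence
\begin{align}\label{ext}
0\to A/A'\to (A\oplus B)/N_{\phi}\to B/B'\to 0.
\end{align}
Let $t\in\mathbb{C}^{\ast}$ act on $A\oplus B$ by $(u,v)\mapsto(tu,v)$.
Then $t\cdot N_{\phi}=N_{t\phi}$.

\begin{lem}\label{lem:sum}
(i) We have $\sQ(A\oplus B)=\sQ(A)\sQ(B)$.

(ii) For every $n\ge 0$, we have
$$\int_{Q^n(A,B)}\hom(B',A/A')=\int_{Q^n(A,B)}\hom(A',B/B').$$
\end{lem}
\begin{proof}
(i) By (\ref{ext}), sending $N_{\phi}$ to $(A',B')$ gives a map
$Q^n(A\oplus B)\to Q^n(A,B)$. Its fibres are the vector spaces
$\Hom(B',A/A')$, so (\ref{fubini}) gives the result.

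(ii) The left hand side is the Euler characteristic of the set of triples
$(A',B',[\phi])$ with $\phi\neq0$. Now $\phi=0$ exactly when $N_{\phi}$ is
\emph{split}, i.e.\ the sum of a subsheaf of $A$ and a subsheaf of $B$.
So these triples correspond to the $\mathbb{C}^{\ast}$-orbits of
non-split subsheaves in $Q^n(A\oplus B)$. Scaling $A$ by $t$ has the same
effect on subsheaves as scaling $B$ by $t^{-1}$. Hence, exchanging the
roles of $A$ and $B$, the same orbits correspond to the triples counted by
the right hand side. This gives a constructible bijection between the two
sets of triples.
\end{proof}

\subsection{Inclusions of stable pairs}
Let $(F,s)$ and $(G,s')$ be stable pairs with $[F]=[G]$. There is at most
one morphism $f\colon F\to G$ with $fs=s'$, since the difference of two of
them factors through the cokernel of $s$, and $G$ is pure. Such an $f$ has
a cokernel of finite length. As $[F]=[G]$, its kernel also has finite
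length, and hence is zero. We write $F\subset G$ if $f$ exists. Any sheaf
between $F$ and $G$ is then again a stable pair, and from now on we omit
the sections from the notation.

\begin{defi}
For a stable pair $F$ of class $\beta$, we set
$$P^n(F)=\{G\in P_{\chi(F)+n}(X,\beta) : F\subset G\},\qquad
\sP(F)=\sum_{n\ge0}e(P^n(F))x^n.$$
\end{defi}
The condition $F\subset G$ says that $s'$ lies in the image of
$\Hom(F,G)\to H^0(G)$, so $P^n(F)$ is constructible by
Lemma~\ref{lem:family}~(ii). Note that $P^0(F)=\{F\}$.

\section{Proof of the Main Theorem}\label{sec:main}
\subsection{Presentations of stable pairs}
\begin{defi}
A \emph{presentation} of a stable pair $F$ is a surjection of sheaves
$p\colon E\to F$ with $E$ locally free. No compatibility with the section
of $F$ is required. Its \emph{reduced series} is
$$\sR(p)=\frac{\sQ(\ker p)}{\sH^{\rk E}}\in 1+x\mathbb{Z}[[x]].$$
\end{defi}
Given a presentation, put $K=\ker p$ and $r=\rk E$. By Serre vanishing,
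we can choose a line bundle $L$ with
\begin{align}\label{vanish}
\Ext^1(L,F)=\Ext^1(L,K)=0.
\end{align}
For $j\ge0$, consider the constructible set
$$W^j=\{(G,[w]) : G\in P^j(F),\ [w]\in\PP\Hom(L,G),\ G=F+\im w\}.$$
Whenever $G=F+\im w$, we have a presentation of $G$,
$$p_w\colon E\oplus L\to G,\qquad (u,v)\mapsto p(u)+w(v).$$
Its kernel $K_w$ satisfies $t\cdot K_w=K_{tw}$, so $\sQ(K_w)$ and
$\sR(p_w)$ depend only on $(G,[w])$. The next result is proved in
Section~\ref{sec:rec}.

\begin{thm}\label{thm:rec}
The coefficients of $\sP(G)$ and $\sR(p_w)$ are constructible functions
on $W^j$, and we have
\begin{align}
\label{recP}
D\sP(F)&=\sum_{j\ge1}x^j\int_{W^j}\sP(G),\\
\label{recR}
D\sR(p)&=\sum_{j\ge1}x^j\int_{W^j}\sR(p_w).
\end{align}
\end{thm}

\begin{thm}\label{thm:local}
For every presentation $p$ of a stable pair $F$, we have $\sR(p)=\sP(F)$.
\end{thm}
\begin{proof}
We show that the coefficients of $x^n$ agree, by induction on $n$ and for
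all $F$ and $p$ at once. Both constant terms are $1$. Let $n\ge1$. The
coefficients of $x^n$ on the right hand sides of (\ref{recP}) and
(\ref{recR}) involve $\sP(G)$ and $\sR(p_w)$ only in degrees $n-j<n$.
In those degrees the two series agree at every point of $W^j$, by the
induction hypothesis. So $D\sP(F)$ and $D\sR(p)$ have the same coefficient
of $x^n$, and we divide by $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:global}
\begin{proof}
Fix $\beta$, and let $U_m\subset I_m(X,\beta)$ be the open set of
subschemes $C$ with $\oO_C$ pure. It is empty for $m\ll0$. There are
constructible maps
$$I_n(X,\beta)\longrightarrow\coprod_{m\le n}U_m
\longleftarrow P_n(X,\beta),$$
given by $\oO_C=\oO_Z/\tau(\oO_Z)$ on the left and by $\oO_C=\im s$ on the
right. Their fibres over $C\in U_m$ are $Q^{n-m}(I_C)$ and
$P^{n-m}(\oO_C)$. Theorem~\ref{thm:local} for $\oO_X\to\oO_C$ says that
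$\sQ(I_C)=\sH\cdot\sP(\oO_C)$. By (\ref{fubini}),
\begin{align*}
\sum_ne(I_n(X,\beta))x^n&=\sum_mx^m\int_{U_m}\sQ(I_C)\\
&=\sH\sum_mx^m\int_{U_m}\sP(\oO_C)=\sH\sum_ne(P_n(X,\beta))x^n.
\end{align*}
Since $\sH=\widehat{\DT}_0(X)$, the theorem follows.
\end{proof}

\section{Recursion formula}\label{sec:rec}
Here we prove Theorem~\ref{thm:rec}. We keep its notation, fix $n\ge0$,
and put $h=\hom(L,F)$. The coefficients of $\sP(G)$ and $\sQ(K_w)$ will
appear as Euler characteristics of fibres of constructible maps, which
proves the constructibility assertion.

\subsection{The PT side}
Consider the set
$$V=\{(G',[w]) : G'\in P^n(F),\
[w]\in\PP\Hom(L,G')\setminus\PP\Hom(L,F)\}.$$
By (\ref{vanish}), we have $\hom(L,G')=h+n$. Projecting to $P^n(F)$ thus
gives $e(V)=n\,e(P^n(F))$. We also have the map
$$V\to\coprod_{j=1}^nW^j,\qquad (G',[w])\mapsto(F+\im w,[w]).$$
Inclusions of stable pairs are unique, so its fibre over $(G,[w])\in W^j$
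is $P^{n-j}(G)$. Therefore
$$n\,e(P^n(F))=\sum_{j=1}^n\int_{W^j}e(P^{n-j}(G)),$$
which is (\ref{recP}).

\subsection{The DT side}
The next lemma is the only place where the recursion uses $\dim X=3$.
Its proof is in Section~\ref{sec:tech}.
\begin{lem}\label{lem:serre}
For $K'\in Q^a(K)$ and $L'\in Q^b(L)$, we have
$$\hom(L',E/K')-\hom(K',L/L')=h+a-rb.$$
\end{lem}
Let $Y$ be the set of triples $(K',L',[\phi])$ with
$$(K',L')\in Q^n(K,L),\qquad
[\phi]\in\PP\Hom(L',E/K')\setminus\PP\Hom(L',K/K').$$
We compute $e(Y)$ in two ways.

\begin{step}\label{step1}
We have
$$e(Y)=\sum_{a+b=n}(h+a-rb)\,e(Q^a(K))\,e(Q^b(L)).$$
\end{step}
\begin{proof}
Projecting to $Q^n(K,L)$ and then applying Lemma~\ref{lem:sum}~(ii) to
$K$ and $L$, we obtain
\begin{align*}
e(Y)&=\int_{Q^n(K,L)}\bigl(\hom(L',E/K')-\hom(L',K/K')\bigr)\\
&=\int_{Q^n(K,L)}\bigl(\hom(L',E/K')-\hom(K',L/L')\bigr).
\end{align*}
Now apply Lemma~\ref{lem:serre}.
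\end{proof}

\begin{step}\label{step2}
We have
$$e(Y)=\sum_{j=0}^n\int_{W^j}e(Q^{n-j}(K_w)).$$
\end{step}
\begin{proof}
We claim that the following conditions on a subsheaf
$N\subset E\oplus L$ are equivalent, and that $N$ determines $(G,w)$
in (b).
\begin{itemize}
\item[(a)] $N=N_{\phi}$ as in (\ref{graph}), for some
$(K',L')\in Q^n(K,L)$ and $\phi\colon L'\to E/K'$.
\item[(b)] $N\in Q^{n-j}(K_w)$ for some $0\le j\le n$, $G\in P^j(F)$ and
$w\colon L\to G$, possibly zero, with $G=F+\im w$.
\end{itemize}
Put $\widetilde{G}=(E\oplus L)/N$. Assume (a). The sequence (\ref{ext})
reads
\begin{align}\label{Gtilde}
0\to E/K'\to\widetilde{G}\to L/L'\to0,
\end{align}
so $\chi(\widetilde{G})=\chi(F)+n$. Let
$G=\widetilde{G}/\tau(\widetilde{G})$. As $F$ is pure, we have
$$\tau(\widetilde{G})\cap(E/K')=\tau(E/K')=K/K'.$$
Hence $E\to G$ is $p$ followed by an injection $F\to G$, whose cokernel is
a quotient of $L/L'$. With the section coming from $F$, the sheaf $G$ is
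a point of $P^j(F)$ for some $j$. The surjection $E\oplus L\to G$ is
$p_w$, where $w$ is its restriction to $L$. Finally
$K_w/N=\tau(\widetilde{G})$ has length
$\chi(\widetilde{G})-\chi(G)=n-j$. This proves (b).

Assume (b). Then $K'=N\cap E$ has finite colength in $K_w\cap E=K$. The
image $L'$ of $N$ in $L$ has finite colength in the image $w^{-1}(F)$ of
$K_w$, and hence in $L$. By (\ref{ext}), the colengths of $K'\subset K$
and $L'\subset L$ add up to $\chi(\widetilde{G})-\chi(F)=n$. This proves
(a). Moreover $K_w/N=\tau(\widetilde{G})$, because $G$ is pure. So $(G,w)$
is the one constructed in the previous paragraph, and the claim is proved.

By this uniqueness, $w=0$ if and only if $N\subset K\oplus L$, that is,
if and only if $\im\phi\subset K/K'$. Replacing $\phi$ by $t\phi$ replaces
$w$ by $tw$, since $t\cdot N_{\phi}=N_{t\phi}$ and $t\cdot K_w=K_{tw}$.
We thus obtain a constructible map
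$$Y\to\coprod_{j=0}^nW^j,\qquad (K',L',[\phi])\mapsto(G,[w]).$$
Fix $(G,[w])\in W^j$ and a representative $w$. Each point of the fibre has
exactly one representative $\phi$ which gives $w$ itself. By the claim,
$\phi\mapsto N_{\phi}$ identifies the fibre with $Q^{n-j}(K_w)$, and we
apply (\ref{fubini}).
\end{proof}

\begin{step}\label{step3}
We have $\int_{W^0}\sQ(K_w)=h\,\sQ(K)\,\sH$.
\end{step}
\begin{proof}
The set $W^0=\PP\Hom(L,F)$ has Euler characteristic $h$. By
(\ref{vanish}), any $w\colon L\to F$ lifts to
$\widetilde{w}\colon L\to E$. The automorphism
$(u,v)\mapsto(u+\widetilde{w}(v),v)$ of $E\oplus L$ carries $K_w$ onto
$K\oplus L$. So $\sQ(K_w)=\sQ(K)\sH$ by Lemma~\ref{lem:sum}~(i).
\end{proof}

We equate the results of Steps~\ref{step1} and~\ref{step2}, multiply by
$x^n$ and sum over $n$. This gives
$$h\,\sQ(K)\,\sH+\sH\,D\sQ(K)-r\,\sQ(K)\,D\sH
=\sum_{j\ge0}x^j\int_{W^j}\sQ(K_w).$$
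By Step~\ref{step3}, the first term on the left cancels the term $j=0$ on
the right. Dividing by $\sH^{r+1}$, we get
$$D\left(\frac{\sQ(K)}{\sH^r}\right)
=\sum_{j\ge1}x^j\int_{W^j}\frac{\sQ(K_w)}{\sH^{r+1}}.$$
This is (\ref{recR}), and Theorem~\ref{thm:rec} is proved. \qed

\section{Two technical lemmas}\label{sec:tech}
\subsection{Proof of Lemma~\ref{lem:serre}}
\begin{proof}
Put $M=E/K'$ and $T=L/L'$. The sheaf $M$ is an extension of $F$ by a sheaf
of length $a$, so (\ref{vanish}) gives $\Ext^1(L,M)=0$ and
$\hom(L,M)=h+a$. The sheaf $T$ has length $b$, so $\Ext^1(E,T)=0$ and
$\hom(E,T)=rb$. Hence we have exact sequences
\begin{align}
\label{seq1}
&0\to\Hom(T,M)\to\Hom(L,M)\to\Hom(L',M)\to\Ext^1(T,M)\to0,\\
\label{seq2}
&0\to\Hom(M,T)\to\Hom(E,T)\to\Hom(K',T)\to\Ext^1(M,T)\to0.
\end{align}
Since $T\otimes\omega_X\cong T$, Serre duality gives
$\ext^i(T,M)=\ext^{3-i}(M,T)$. Taking dimensions in (\ref{seq1}) and
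(\ref{seq2}), we obtain
$$\hom(L',M)-\hom(K',T)=h+a-rb+\sum_{i=0}^3(-1)^i\ext^i(M,T).$$
A finite locally free resolution of $M$ shows that the last sum equals
$b\cdot\rk M$, which is zero.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:family}}
\begin{proof}
By noetherian induction, we may assume that $Y$ is integral and affine,
and we may replace it by any non-empty open subset.

(i) By generic flatness, we may assume that the kernels, images and
cokernels on $X\times Y$ are flat over $Y$. The short exact sequences
relating them then stay exact on every fibre.

(ii) Write the first family as the cokernel of a morphism
$\oO(-m_1)^{\oplus k_1}\to\oO(-m_0)^{\oplus k_0}$. Then $\Hom(A_y,B_y)$ is
the kernel of
$$H^0(B_y(m_0))^{\oplus k_0}\to H^0(B_y(m_1))^{\oplus k_1}.$$
By cohomology and base change, after shrinking $Y$ these maps form a
morphism of vector bundles of constant rank, whose kernel is a trivial
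bundle.

(iii) Extend the subsheaf $\tau(A_{\eta})$ of the generic fibre to a
subsheaf of the family. After shrinking $Y$, it and the quotient are flat,
and its fibres have finite length. Purity is an open condition in flat
families~\cite[Proposition~2.3.1]{HL}, so after shrinking again the fibres
of the quotient are pure.
\end{proof}

\section{Appendix: weighting by the Behrend function}
The appendix of~\cite{Toda} treats the virtual identity, relying on an
announced result of Behrend and Getzler. Bridgeland~\cite{Br} proved it
when $H^1(\oO_X)=0$. We show here that our recursion is compatible with
Behrend weights. Unlike the rest of the paper, this section quotes
substantial theorems. It is not needed for Theorem~\ref{thm:main}.

Let $\omega_X\cong\oO_X$. By~\cite{Beh}, the coefficients of $\DT(X)$ and
$\PT(X)$ are the integrals of the Behrend functions of $I_n(X,\beta)$ and
$P_n(X,\beta)$. Let $\nu(M)$ be the value at $M$ of the Behrend function of
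the stack of coherent sheaves on $X$. It is constructible in families, and
$\nu(0)=1$. When $H^1(\oO_X)=0$, the following are known.
\begin{itemize}
\item (\cite[Theorem~3.1]{Br}.) At a point $\oO_X\to M$ of $I_n(X,\beta)$
or $P_n(X,\beta)$, the Behrend function of that scheme is $(-1)^n\nu(M)$.
\item (\cite[Theorem~5.11]{JS}.) For sheaves $M$ and $T$ of dimension at
most one, we have $\nu(M\oplus T)=\nu(M)\nu(T)$ and
\begin{align}\label{JS}
\int_{\PP\Ext^1(T,M)}\nu-\int_{\PP\Ext^1(M,T)}\nu
=\bigl(\ext^1(T,M)-\ext^1(M,T)\bigr)\nu(M\oplus T),
\end{align}
where $\nu$ is evaluated on the middle term of an extension.
\end{itemize}

\begin{thm}
If $\omega_X\cong\oO_X$, then $\DT(X)/\DT_0(X)=\PT(X)$.
\end{thm}
\begin{proof}
Suppose first that $H^1(\oO_X)=0$. For every presentation, redefine
$\sQ(K)$, $\sH$ and $\sP(F)$ by giving the points $K'$, $L'$ and $G$ the
weights $\nu(E/K')$, $\nu(L/L')$ and $\nu(G)$. We check that
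Theorem~\ref{thm:rec} still holds. The proof of (\ref{recP}) is unchanged
if we weight $V$ by $\nu(G')$.

For (\ref{recR}), weight each subsheaf $N\subset E\oplus L$ by
$\nu((E\oplus L)/N)$. This weight is invariant under automorphisms of
$E\oplus L$. It therefore defines a function on $Y$, and it is preserved
by the identifications in Lemma~\ref{lem:sum}~(ii), Step~\ref{step2} and
Step~\ref{step3}. Write $M=E/K'$ and $T=L/L'$. A scaling invariant
constructible function on a vector space integrates to its value at $0$.
So the fibre in Lemma~\ref{lem:sum}~(i) over $(K',L')$ contributes
$\nu(M\oplus T)=\nu(M)\nu(T)$, and Step~\ref{step3} holds.

In Step~\ref{step1}, the last integrand becomes
\begin{align}\label{weighted}
\int_{\PP\Hom(L',M)}\nu-\int_{\PP\Hom(K',T)}\nu.
\end{align}
Here $(E\oplus L)/N$ is the extension whose class is, up to sign, the
image of the given morphism under the surjection in (\ref{seq1}) or
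(\ref{seq2}). For a linear surjection $\delta\colon V_1\to V_2$ and a
scaling invariant constructible function $f$ on $V_2$, (\ref{fubini}) gives
$$\int_{\PP V_1}f\circ\delta=f(0)\dim\ker\delta+\int_{\PP V_2}f.$$
By (\ref{JS}) and Lemma~\ref{lem:serre}, the difference (\ref{weighted})
is therefore
$$\bigl(\hom(L',M)-\hom(K',T)\bigr)\nu(M\oplus T)=(h+a-rb)\nu(M)\nu(T).$$
This is the weighted form of Step~\ref{step1}, so (\ref{recR}) holds.
Theorem~\ref{thm:local} follows as before, both constant terms now being
$\nu(F)$. The argument of Paragraph~\ref{subsec:global} then gives the
desired identity with $x$ replaced by $-x$.

If $H^1(\oO_X)\neq0$, a standard localization argument applies. We have
$h^0(T_X)=h^0(\Omega_X^2)=h^2(\oO_X)=h^1(\oO_X)$, so
$A=\mathrm{Aut}^0(X)$ has positive dimension. As $X$ is not uniruled, $A$
has no non-trivial connected affine subgroup. Hence $A$ is an abelian
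variety, and it fixes no point of $X$, since point stabilizers are affine.
It acts on both moduli spaces and preserves their Behrend functions. Its
non-trivial orbits have Euler characteristic zero, so only the fixed points
contribute. No non-empty finite subset of $X$ is $A$-invariant. Thus a
fixed subscheme has pure structure sheaf, and a fixed stable pair has
surjective section. Both fixed loci therefore lie in $U_n$, which is an
open subscheme of both moduli spaces. It follows that $\DT_0(X)=1$ and
$\DT(X)=\PT(X)$.
\end{proof}

\end{document}
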